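\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{Poisson-Nernst-Planck Systems for Narrow Channels:\\ Arbitrary Dynamics from Geometry Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Poisson-Nernst-Planck (PNP) system for two types of ions in a narrow tubular channel, together with its one-dimensional limit derived by Liu and Wang. There is no permanent charge, no reaction and no fluid. We prove that, at a constant voltage, these systems can have any finite-dimensional dynamics. Given a vector field on a closed manifold, one can choose the shape of the channel and constant boundary data so that the global attractor contains an attracting invariant manifold on which the dynamics is that of the given field, up to an arbitrarily small $C^1$ error. This holds for the limiting system and for all sufficiently narrow three-dimensional channels of that shape. In particular, multiple stable steady-states, stable oscillations and hyperbolic chaos all occur. If the current is prescribed instead of the voltage, then, for every shape and every constant current, all positive solutions of the limiting system converge exponentially to one steady-state.
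\end{abstract}

\section{Introduction}

Poisson-Nernst-Planck (PNP) systems describe charged particles that diffuse and drift in the electric field which they generate. They are the standard continuum model for ions in membrane channels and for carriers in semiconductors. When the boundary is insulating, or the boundary data are in thermal equilibrium, the free energy decreases and drives solutions to equilibrium (see, e.g., \cite{BD,GG}). A working channel, however, joins two baths held at different potentials and concentrations. The baths supply energy, this argument is lost, and much less is known about the behavior of solutions for large time.

We study this question for the simplest electrolyte, which consists of a cation of valence $\alpha_1>0$ and an anion of valence $-\alpha_2<0$. Their concentrations $c_1,c_2$ and the electric potential $\Phi$ satisfy
\begin{align}\label{pnp}\begin{split}
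\Delta\Phi&=-\lambda(\alpha_1c_1-\alpha_2c_2),\\
\partial_tc_1&=D_1\nabla\cdot(\nabla c_1+\alpha_1c_1\nabla\Phi),\\
\partial_tc_2&=D_2\nabla\cdot(\nabla c_2-\alpha_2c_2\nabla\Phi),
\end{split}\end{align}
with diffusion constants $D_1,D_2>0$ and Debye number $\lambda>0$.

Liu and Wang \cite{LW} posed \eqref{pnp} in a tube of revolution with cross-sectional area $\pi\epsilon^2h(x)$. Using the thin domain method of Hale and Raugel \cite{HR}, they derived a one-dimensional limit in which the profile $h$ survives, and they proved that the global attractors are upper semi-continuous at $\epsilon=0$. For the limiting system they found a locally unique steady-state when $\lambda$ is large, and a Lyapunov functional when both baths contain the same neutral solution. They expected structurally stable dynamics of the limit to carry over to the three-dimensional channel. What the attractors can contain was left open.

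Global convergence to a steady-state that carries a current is known when the currents are small \cite{CIL}; see \cite{JN} for a recent small bias result in a related model. Without permanent charge, uniqueness of the steady-state has been established for special boundary data \cite{PJ} and in the singular limit $\lambda\to\infty$ \cite{LX}. Multiple steady-states have been produced with a permanent charge \cite{Al2,EL,Mock,Rub} or with steric terms \cite{LE}, and their possible role in the gating of channels is examined in \cite{GLE}. Oscillation and chaos are observed when the ions are coupled to a fluid (see the references in \cite{CIL}). We know of no published example of a nonconstant periodic solution of \eqref{pnp} itself with constant boundary data.

In this paper we show that the model of \cite{LW}, with nothing added to it, can reproduce every flow on every closed manifold up to a small error (Theorem~\ref{main}). The only function at our disposal is the shape of the channel. We also show that this complexity disappears completely when the current is prescribed in place of the voltage (Theorem~\ref{current}).

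The two results are linked. By the second, a channel responds to its current as a stable filter does. Fixing the voltage feeds one scalar output of this filter back into the current. We design the filter and its output by building the channel from wide chambers joined by thin necks. The general strategy is the realization of vector fields, developed for parabolic equations by Pol\'a\v cik and others \cite{FP,Pol} and, for attracting manifolds, by Vakulenko \cite{Vak}. The reduction of a one-dimensional parabolic equation to compartments by means of extreme coefficients goes back to Fusco \cite{Fus}. We also use the embedding idea of Takens \cite{Tak}, approximation by sigmoids \cite{Cyb}, and stabilization by a Gramian as in \cite{IMK}. The main new step is the construction of the channel in Section~\ref{fast}.

The paper is arranged as follows. Section~2 describes the problem and states the results. Section~3 introduces the notion of approximation used in all our limits. In Section~4 the PNP systems in one and three dimensions are reduced to a chain of chambers. Section~5 analyzes the fast and slow dynamics of such chains and completes the proof of Theorem~\ref{main}. Section~6 treats a prescribed current.

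\section{Formulation and statements of the main results}

\subsection{The channel and its one-dimensional limit at a fixed voltage}

A \emph{profile} is a smooth positive function $h$ on $[0,1]$ that is constant near both end points. For $\epsilon>0$ we consider \eqref{pnp} in
\[\Omega_\epsilon=\{(X,Y,Z):\ 0<X<1,\ Y^2+Z^2<\epsilon^2h(X)\}.\]
The normal derivatives of $\Phi,c_1,c_2$ vanish on the wall. At the two ends,
\begin{equation}\label{bc}
(\Phi,c_1,c_2)|_{X=0}=(\phi_0,l_1,l_2),\qquad(\Phi,c_1,c_2)|_{X=1}=(0,r_1,r_2),
\end{equation}
where $\phi_0$ and $l_i,r_i>0$ are constants. The limiting system of \cite{LW}, which we label by $\epsilon=0$, is posed on $\Omega_0=(0,1)$ with the conditions \eqref{bc}:
\begin{align}\label{lim}\begin{split}
(h\Phi_x)_x&=-\lambda h(\alpha_1c_1-\alpha_2c_2),\\
h\,\partial_tc_1&=D_1\big(h(\partial_xc_1+\alpha_1c_1\Phi_x)\big)_x,\\
h\,\partial_tc_2&=D_2\big(h(\partial_xc_2-\alpha_2c_2\Phi_x)\big)_x.
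\end{split}\end{align}
For $\epsilon\ge0$ these problems define a local semiflow $S_\epsilon(t)$ on $H_\epsilon=L^2(\Omega_\epsilon)^2$; see Lemma~\ref{local}. We recall from \cite[Section 2.1]{LW} that the closed set
\[\Sigma_\epsilon=\{(c_1,c_2):\ 0\le\alpha_ic_i\le M,\ i=1,2\},\qquad M=\max_i\{\alpha_il_i,\alpha_ir_i\},\]
is positively invariant, and that the semiflow on it has a global attractor $\cA_\epsilon$ in the $H^1$ topology. The invariance is stated there for $H^1$ data and extends to $L^2$ data by continuity.

Our main result is the following.

\begin{thm}\label{main}
Let $\alpha_1,\alpha_2,D_1,D_2,\lambda$ be any positive numbers. Let $f$ be a $C^1$ vector field on a closed connected Riemannian manifold $\cM$ of positive dimension, and let $\eta>0$. Then there exist a profile $h$, a voltage $\phi_0>0$, neutral baths
\[\alpha_1l_1=\alpha_2l_2,\qquad\alpha_1r_1=\alpha_2r_2,\]
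and numbers $T,\epsilon_0>0$ with the following property. For every $0\le\epsilon<\epsilon_0$ there are a $C^1$ embedding $\cE_\epsilon:\cM\to H_\epsilon$ and a vector field $f_\epsilon$ on $\cM$, with $\|f_\epsilon-f\|_{C^1}<\eta$, such that
\begin{itemize}
\item[(i)] $S_\epsilon(Tt)\circ\cE_\epsilon=\cE_\epsilon\circ\varphi^\epsilon_t$ for all $t\ge0$, where $\varphi_t^\epsilon$ is the flow of $f_\epsilon$;
\item[(ii)] $\cE_\epsilon(\cM)$ is contained in $\cA_\epsilon$ and attracts a neighborhood of itself in $H_\epsilon$ exponentially.
\end{itemize}
\end{thm}

Every structurally stable flow on a closed connected manifold therefore occurs, up to orbit equivalence, both in a limiting system and in the corresponding narrow channels. On these invariant manifolds the one-dimensional dynamics does determine the three-dimensional one.

\begin{cor}\label{cor}
Fix $\alpha_1,\alpha_2,D_1,D_2,\lambda>0$ and an integer $m\ge1$. For each of the following statements there are a profile and constant boundary data for which it holds at $\epsilon=0$ and for all small $\epsilon>0$.
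\begin{itemize}
\item[(a)] There are at least $m$ asymptotically stable steady-states and at least $m$ asymptotically stable nonconstant periodic orbits.
\item[(b)] There is an attracting invariant three-manifold on which the flow is a transitive Anosov flow. In particular, the topological entropy on $\cA_\epsilon$ is positive.
\item[(c)] The dimension of $\cA_\epsilon$ is at least $m$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to a field on $S^2$ with $m$ hyperbolic sinks and $m$ hyperbolic attracting cycles, to the geodesic flow of a closed hyperbolic surface, and to any field on $S^m$. The stated properties persist under $C^1$ small perturbations.
\end{proof}

\begin{rem}
In cases (a) and (b) no functional can decrease strictly along all nonstationary solutions. Thus the Lyapunov functional found in \cite{LW} for equal baths has no counterpart for general data.
\end{rem}

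\begin{rem}
Our channels have very large ratios between their widest and narrowest parts, and the voltage and the ratio of the bath concentrations are large. We do not claim that these values are physiological. Since $h$ and the boundary data are chosen after $\lambda$, the theorem does not concern the regime of \cite{LW,LX}, where they are fixed and $\lambda\to\infty$. The manifold $\cE_\epsilon(\cM)$ is a local attractor and is only a part of $\cA_\epsilon$.
\end{rem}

\subsection{The limiting system at a prescribed current}

Set
\[s=\int_0^x\frac{dx'}{h(x')}\in[0,\ell],\quad w=h^2,\quad p=\lambda\alpha_1c_1,\quad n=\lambda\alpha_2c_2,\quad E=-\Phi_s,\quad\mu_i=\alpha_iD_i.\]
Then \eqref{lim} takes the form
\begin{align}\label{sys}\begin{split}
&wp_t=-J_s,\qquad wn_t=A_s,\qquad E_s=w(p-n),\\
&J=-D_1p_s+\mu_1Ep,\qquad A=D_2n_s+\mu_2En.
\end{split}\end{align}
Here $J$ is the flux of cations to the right and $A$ is the flux of anions to the left. The values of $p,n$ are given at $s=0,\ell$, and the voltage condition is
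\begin{equation}\label{volt}
\int_0^\ell E\,ds=\phi_0.
\end{equation}
The channel has length $\int_0^\ell\sqrt w\,ds$. The substitution
\begin{equation}\label{scale}
(w,p,n,t)\mapsto(\kappa^{-1}w,\ \kappa p,\ \kappa n,\ \kappa^{-1}t)
\end{equation}
preserves \eqref{sys}--\eqref{volt} and multiplies the length by $\kappa^{-1/2}$. In three dimensions it is a dilation of the channel, which changes $\epsilon$ by a constant factor. We may therefore work with any $\ell$ and any smooth positive weight $w$ that is constant near the ends, and normalize the length afterwards.

By \eqref{sys}, the \emph{total current}
\begin{equation}\label{cur}
I(t)=E_t+J+A
\end{equation}
does not depend on $s$. One can prescribe it instead of \eqref{volt}. The voltage is then an unknown with its own initial value.

\begin{thm}\label{current}
Let the weight $w$ and the positive boundary values of $p,n$ be arbitrary, and let $I$ be a bounded smooth function on $[0,\infty)$. For positive $H^1$ initial concentrations that match the boundary values, and for any initial voltage, problem \eqref{sys}, \eqref{cur} has a unique global solution. Any two such solutions satisfy
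\[\|p-\tilde p\|_{L^\infty}+\|n-\tilde n\|_{L^\infty}+\|E-\tilde E\|_{L^\infty}\le Ce^{-ct}\]
with constants $C,c>0$ that depend on the data. If $I$ is constant, they all converge exponentially to the same steady-state.
\end{thm}

Existence and uniqueness for the stationary problem with a given current are due to Alabau \cite{Al1}. Theorem~\ref{current} is a dynamical counterpart, with no restriction on the size of the current. Its proof also shows that, at $\epsilon=0$, the dynamics of Theorem~\ref{main} can be read off from the current; see Remark~\ref{record}.

\section{Approximation of semiflows}

Theorem~\ref{main} rests on several singular limits. We express them all in terms of time-$t$ maps, so that an invariant manifold has to be constructed only once.

\subsection{Simulation of a vector field}

By a \emph{system} we mean a continuous local semiflow $S(t)$ on an open subset of a Banach space, such that each $S(t)$ is $C^1$ and the derivative is locally bounded as a function of time and state. A smooth vector field is identified with its local flow.

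\begin{defn}\label{simdef}
Let $g$ be a smooth vector field on an open subset of $\bbR^q$, with local flow $\varphi_t$. A class $\cC$ of systems \emph{simulates} $g$ if the following holds. Let $0<t_1<t_2$ and $\delta>0$, and let $\cK$ be a compact set on which $\varphi_{t_2}$ is defined. Then there are $S\in\cC$, $T>0$, a Banach space with closed unit ball $\cB$, and a smooth diffeomorphism $\Psi$ from an open set containing $\cK\times\cB$ onto an open subset of the phase space of $S$, such that
\begin{equation}\label{sim}
\big\|\Psi^{-1}S(Tt)\Psi(x,y)-(\varphi_t(x),0)\big\|_{C^1(\cK\times\cB)}\le\delta\qquad(t_1\le t\le t_2).
\end{equation}
\end{defn}

A sequence of vector fields that converges to $g$ in $C^1_{\rm loc}$ simulates $g$, with $\cB=\{0\}$.

Simulation is transitive. Suppose that a class $\cC'$ of finite-dimensional smooth vector fields simulates $g$, and that $\cC$ simulates every member of $\cC'$. Choose $S',T',\Psi'$ for $g$ with error $\delta/2$. The set $\Psi'(\cK\times\cB')$ is compact. Choose $S,T,\Psi$ for $S'$ on this set, with times $[T't_1,T't_2]$ and error $\delta'$. If $\delta'$ is below a threshold that depends only on the first choice, then \eqref{sim} holds with the time scale $TT'$, the ball $\cB'\times\cB$, and the chart $(x,y',y)\mapsto\Psi(\Psi'(x,y'),y)$.

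The next lemma is a version of the Tikhonov-Fenichel reduction \cite{Fen} that allows unrelated fast time scales.

\begin{lem}\label{tikh}
Consider smooth finite-dimensional systems
\[\dot x=F^L(x,y),\qquad\varepsilon_i^L\dot y_i=G_i^L(x,y),\]
with constants $0<\varepsilon_i^L\to0$ as $L\to\infty$. Suppose that $(F^L,G^L)$ converges in $C^1_{\rm loc}$ to a smooth pair $(F,G)$ on a neighborhood of the graph of a smooth function $y^*(x)$. Suppose also that, on this graph, $G=0$ and $D_yG$ is lower triangular with negative diagonal. Then these systems simulate $g(x)=F(x,y^*(x))$.
\end{lem}

\begin{proof}
Passing to the variable $y-y^*(x)$ adds to $G^L$ a term that is $o(1)$ in $C^1_{\rm loc}$, so we may assume $y^*=0$. Let $\cK'$ be a compact neighborhood of $\bigcup_{0\le t\le t_2}\varphi_t(\cK)$, and let $|\cdot|$ be the maximum norm. After multiplying the $y_i$ by suitable constants, there are $r,\kappa>0$ such that, for $x\in\cK'$, $|y|\le r$ and large $L$, the matrix $\Gamma=D_yG^L$ satisfies
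\begin{equation}\label{dom}
\Gamma_{ii}+\sum_{j\ne i}|\Gamma_{ij}|\le-2\kappa\quad\mbox{for all }i.
\end{equation}
This condition is preserved by averaging. Put $\varepsilon=\max_i\varepsilon_i^L$. If $\Gamma(t)$ satisfies \eqref{dom} and $\varepsilon_i^L\dot v_i=(\Gamma v)_i+a_i(t)$, then inspection of a component of largest modulus gives
\begin{equation}\label{maxest}
|v(t)|\le\max\Big\{e^{-\kappa(t-t')/\varepsilon}|v(t')|,\ \kappa^{-1}\sup_{[t',t]}|a|\Big\}\qquad(t'\le t).
\end{equation}

Apply this to $v=y$ and $a=G^L(x,0)=o(1)$. While $x\in\cK'$, a solution with $|y(0)|\le r$ keeps $|y|\le r$, and $y=o(1)$ for $t\ge\sqrt\varepsilon$. By Gronwall's lemma, $x(t)$ stays in $\cK'$ and tends to $\varphi_t(x(0))$, uniformly for $x(0)\in\cK$ and $t\le t_2$.

Let $(\xi,v)$ solve the variational equation with initial norm at most one. Now \eqref{maxest} holds with $a=D_xG^L\,\xi$, so $\xi$ and $v$ are uniformly bounded by Gronwall's lemma. Since $D_xG(x,0)=0$, we have $a=o(1)$ for $t\ge\sqrt\varepsilon$, and hence $v=o(1)$ for $t\ge2\sqrt\varepsilon$. It follows that $\xi(t)-D\varphi_t\,\xi(0)\to0$ uniformly. This is \eqref{sim} in the variables $(x,y/r)$.
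\end{proof}

\subsection{Persistence of attracting manifolds}

Let $\cM\subset\bbR^q$ be a closed connected smooth submanifold, invariant under the flow $\varphi_t$ of $g$. The derivative $D\varphi_t$ induces maps $\mathcal N_t(x)$ between the normal spaces $N_x=\bbR^q/T_x\cM$. We call $\cM$ \emph{normally attracting} if, for some $t_0>0$ and all $x\in\cM$,
\begin{equation}\label{na}
\|\mathcal N_{t_0}(x)\|\,\max\big\{1,\|(D\varphi_{t_0}|_{T_x\cM})^{-1}\|\big\}<\tfrac12.
\end{equation}
We use the persistence theorem \cite[Theorem 4.1]{HPS} in the following form. Every diffeomorphism $\hat S$ sufficiently $C^1$ close to $\varphi_1$ has an invariant $C^1$ manifold $\cM'$, which tends to $\cM$ in $C^1$ as $\hat S\to\varphi_1$. By \eqref{na}, a fixed iterate of $\hat S$ then at least halves the distance to $\cM'$ on a fixed neighborhood of $\cM$.

\begin{lem}\label{persist}
Let $g$ be a smooth vector field on $\bbR^q$ with bounded derivative. Let $\cM$ be normally attracting and contained in the interior of a closed ball $\cK$. For each $\eta>0$ there is $\delta>0$ such that \eqref{sim}, with $[t_1,t_2]=[1,2]$, implies the following.

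There are a $C^1$ embedding $\cE$ of $\cM$ into the phase space of $S$ and a vector field $\tilde f$ on $\cM$, with flow $\tilde\varphi_t$, such that $\|\tilde f-g|_\cM\|_{C^1}<\eta$ and $S(Tt)\cE=\cE\tilde\varphi_t$ for $t\ge0$. The set $\cE(\cM)$ attracts a neighborhood exponentially. It lies in every closed positively invariant set that contains $\Psi(\cM\times\{0\})$.
\end{lem}

\begin{proof}
We take $T=1$ and suppress $\Psi$. Write $S(1)(x,y)=(\varphi_1(x),0)+R(x,y)$. Multiply $R$ by a fixed cutoff function of $x$ that is supported in $\cK$ and equals one near $\cM$. This gives a map of $\bbR^q\times\cB$ into itself with $\|R\|_{C^1}=O(\delta)$.

Since $\varphi_1$ is bi-Lipschitz, this map sends the graph of a $1$-Lipschitz function $\bbR^q\to\cB$ onto the graph of a function whose supremum and Lipschitz constant are $O(\delta)$. The resulting graph transform contracts the supremum distance by a factor $O(\delta)$, and its action on slopes is likewise a contraction. By the fiber contraction theorem, it has a $C^1$ fixed point $Y$ with $\|Y\|_{C^1}=O(\delta)$. Along an orbit, $|y-Y(x)|$ is multiplied at each step by at most $O(\delta)$.

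The map induced on the graph of $Y$ is a diffeomorphism that is $C^1$ close to $\varphi_1$. Let $\cM^*$ be the lift to the graph of its invariant manifold $\cM'$. Combining the two contractions, we see that $\cM^*$ attracts the set $\{\dist(x,\cM)\le\varrho\}\times\cB$ exponentially, for a small $\varrho$ independent of $\delta$. Orbits from this set stay where the cutoff equals one, so the same holds for $S(1)$ itself.

For $1\le t\le2$ the set $S(t)\cM^*$ is invariant under $S(1)$. By \eqref{sim} it lies in the neighborhood just described, so it is contained in $\cM^*$. As $S(1)\cM^*=\cM^*$, we conclude that $S(t)\cM^*\subset\cM^*$ for all $t\ge0$. Exponential attraction in continuous time follows from the local boundedness of $DS(t)$.

Let $\pi$ be the nearest point projection onto $\cM$, and put $\pi(x,y)=\pi(x)$. Then $\pi:\cM^*\to\cM$ is a $C^1$ diffeomorphism, and we denote its inverse by $\cE_*$. Consider the maps $\pi_j=\pi S(j)(\cdot,0)$ of $\cM$. Since $\pi_{j+1}$ is uniformly close to $\varphi_1\pi_j$, all of them are homotopic to the identity. They have degree one modulo two, and so they are onto. Hence every point of $\cM^*$ is a limit of points $S(j)(x_j,0)$ with $x_j\in\cM$. This proves the last assertion.

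It remains to find a $C^1$ generator, which we do by an averaging device of Hart \cite{Hart}. The semiflow $\psi_t=\pi S(t)\cE_*$ on $\cM$ is $C^1$ close to $\varphi_t$ for $1\le t\le2$. Therefore
\[G(x)=\pi\Big(\int_1^2\varphi_{-t}\psi_tx\,dt\Big)\]
is a diffeomorphism of $\cM$ that is $C^1$ close to the identity. We have $G(\psi_rx)=\pi\big(\int_{1+r}^{2+r}\varphi_{r-t}\psi_tx\,dt\big)$. The derivative of this expression at $r=0$ is
\[\tilde f(G(x)):=D\pi\Big(\int_1^2\varphi_{-t}\psi_tx\,dt\Big)\Big[\varphi_{-2}\psi_2x-\varphi_{-1}\psi_1x+\int_1^2g(\varphi_{-t}\psi_tx)\,dt\Big].\]
Thus $\tilde f$ is $C^1$, it generates $G\psi_tG^{-1}$, and it tends to $g|_\cM$ in $C^1$ as $\delta\to0$. Take $\cE=\cE_*G^{-1}$.
\end{proof}

\section{Reduction to a chain of chambers}

\subsection{Uniform estimates}

We treat two families of problems together, and write $U=(p,n)$ in both.
\begin{itemize}
\item[(I)] Problem \eqref{sys}--\eqref{volt} with fixed $\ell$ and fixed boundary data. Constants will be uniform over all weights $w$ with a common bound for $\int w\,ds$. Integrals are taken with respect to $ds$.
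\item[(II)] The problem in $\Omega_\epsilon$ with fixed $h$ and fixed boundary data. Constants will be uniform for small $\epsilon$. Integrals are taken with respect to $(\pi\epsilon^2)^{-1}dX\,dY\,dZ$, and we put $w=1$ and $E=-\nabla\Phi$.
\end{itemize}
Let $(U,\psi)=\sum_iD_i^{-1}\int wU_i\psi_i$, with norm $|\cdot|$. Let $\|\cdot\|$ be the $H^1$ norm without the weight $w$, and let $V$ be the space of $H^1$ pairs that vanish at the two ends. The weak form of both problems is
\begin{equation}\label{weak}
(U_t,\psi)+\int\nabla U\cdot\nabla\psi=B(E[U],U,\psi)\qquad(\psi\in V),
\end{equation}
where
\[B(E,Z,\psi)=\int E\cdot(\alpha_1Z_1\nabla\psi_1-\alpha_2Z_2\nabla\psi_2).\]
The field is $E[U]=E^0+E^1[U]$, with $E^1$ linear in $U$. We require $U-\bar U\in V$, where $\bar U$ is the affine interpolation of the boundary values along the channel.

The inequalities $|Z|+\|Z\|_{L^6}\le C\|Z\|$ and $\|\psi\|\le C\|\nabla\psi\|_{L^2}$, $\psi\in V$, hold uniformly. In case (II) this is seen by mapping $\Omega_\epsilon$ onto a fixed cylinder. We claim that also
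\begin{equation}\label{field}
\|E^0\|_{L^6}\le C,\qquad\|E^1[U]\|_{L^6}\le C|U|.
\end{equation}
In case (I), $E^0=\phi_0/\ell$ and $\|E^1[U]\|_{L^\infty}\le\int w|p-n|\le C|U|$.

In case (II), the energy estimate bounds $\nabla\Phi$ in $L^2$. Odd reflection of $\Phi$ about its values at the ends gives a Neumann problem in a smooth periodic tube, with $\nabla\Phi$ periodic. Hence $\Phi\in H^2$, and integration by parts \cite[Theorem 3.1.1.1]{Gri} gives, for the usual volume and surface measures,
\[\int|\nabla^2\Phi|^2=\int(\Delta\Phi)^2-\int_{\rm wall}{\rm II}(\nabla\Phi,\nabla\Phi).\]
Here ${\rm II}$ is the second fundamental form, taken to be positive for convex domains. One principal curvature of the wall is positive and the other is $O(\epsilon)$. Together with the trace inequality $\epsilon\int_{\rm wall}v^2\le C\int(v^2+\epsilon^2|\nabla v|^2)$, this bounds $\nabla\Phi$ in $H^1$, and \eqref{field} follows.

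H\"older's inequality and an integration by parts now give, for $\psi\in V$,
\begin{align}\label{tri}\begin{split}
|B(E,Z,\psi)|&\le C\|E\|_{L^3}\|Z\|\,\|\psi\|,\\
|B(E[U],\psi,\psi)|&=\frac12\Big|\int w(p-n)(\alpha_1\psi_1^2-\alpha_2\psi_2^2)\Big|\le C|U|\,|\psi|^{1/2}\|\psi\|^{3/2}.
\end{split}\end{align}
For the last step we use $\|\psi\|_{L^\infty}\le C\|\psi\|$ in case (I), and interpolation between $L^2$ and $L^6$ in case (II).

\begin{lem}\label{local}
For every $R$ there are uniform constants $\tau,C>0$ such that, for $|U_0|\le R$, problem \eqref{weak} has a unique solution on $[0,\tau]$ with $U(0)=U_0$, and
\begin{equation}\label{apriori}
\sup_{[0,\tau]}|U|^2+\int_0^\tau\big(\|U\|^2+\|U_t\|_{V'}^2\big)dt\le C,\qquad\frac d{dt}|U-\bar U|^2\le C.
\end{equation}
The map $U_0\mapsto U(t)$ is differentiable in the norm $|\cdot|$. Its derivative is bounded by $C$ and is $C$-Lipschitz.
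\end{lem}

\begin{proof}
Testing with $u=U-\bar U$ and using \eqref{field} and \eqref{tri}, we get $\frac d{dt}|u|^2+c\|u\|^2\le C(1+|u|^6)$. The Galerkin method gives a solution that satisfies \eqref{apriori}.

Let $U,\tilde U$ be any functions that obey the first bound in \eqref{apriori}, and consider, for $z(t)\in V$, the linear problem
\begin{equation}\label{lin}
(z_t,\psi)+\int\nabla z\cdot\nabla\psi=B(E[U],z,\psi)+B(E^1[z],\tilde U,\psi)+\langle F,\psi\rangle.
\end{equation}
By \eqref{tri}, $\frac d{dt}|z|^2+c\|z\|^2\le C(1+\|\tilde U\|^2)|z|^2+C\|F\|_{V'}^2$. So this problem is well posed, and
\begin{equation}\label{linest}
\sup_{[0,\tau]}|z|^2+\int_0^\tau\|z\|^2dt\le C|z(0)|^2+C\int_0^\tau\|F\|_{V'}^2dt.
\end{equation}
The difference $z=U-\tilde U$ of two solutions satisfies \eqref{lin} with $F=0$. This gives uniqueness and Lipschitz dependence. The same $z$ satisfies the equation linearized at $\tilde U$ with the forcing $B(E^1[z],z,\cdot)$, whose norm in $L^2(0,\tau;V')$ is at most $C|z(0)|^2$. By \eqref{linest}, the solution map has a first order expansion with a uniformly quadratic remainder. Applied on a larger ball, this gives the last assertion.
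\end{proof}

Because of these bounds, it will suffice to prove convergence of solutions for short times.

\begin{lem}\label{upgrade}
Let $S_k$ be a sequence of semiflows from one of the families (I), (II). Let $P_k$ be the orthogonal projections onto a common closed subspace $H_*$, on which the norms are uniformly equivalent. Let $S_*$ be a semiflow on $H_*$ that is either of type (I) or generated by a smooth finite-dimensional vector field. Suppose that for every $R$ there is $\tau>0$ such that
\begin{equation}\label{c0}
S_k(t)U_0-S_*(t)P_kU_0\to0
\end{equation}
uniformly for $|U_0|\le R$ and for $t$ in compact subsets of $(0,\tau]$.

Then, for any $R$ and $0<t_1<t_2$, the convergence \eqref{c0} holds together with the first derivatives in $U_0$, uniformly for $t\in[t_1,t_2]$ and for all $U_0$ with $|U_0|\le R$ and $\sup_{[0,t_2]}|S_*(t)P_kU_0|\le R$. For large $k$ these solutions $S_k(t)U_0$ are uniformly bounded on $[0,t_2]$.
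\end{lem}

\begin{proof}
Suppose that a map is bounded by $\delta$ and has a $C$-Lipschitz derivative on the ball of radius $R+1$. Then its derivative on the ball of radius $R$ is bounded by $2\delta/\varrho+C\varrho$, for every $\varrho\le1$. So for short times the derivatives converge on every ball. In general, write $S_k(t)=S_k(t/j)^j$ with $j$ fixed and $t_2/j$ small, and use induction and the chain rule. The intermediate points stay in a fixed ball, on which the derivative of the limiting map is bounded and Lipschitz.
\end{proof}

\subsection{Chambers and necks}

Fix positive numbers $\ell_0,\dots,\ell_K$ and $m_1,\dots,m_K$. Let $s_k=\ell_0+\dots+\ell_{k-1}$, so that $s_0=0$ and $s_{K+1}=\ell$. Take a smooth $\chi\ge0$ with support in $(-1,1)$ and integral one, and put
\begin{equation}\label{wnu}
w_\nu(s)=\nu+\sum_{k=1}^K\frac{m_k}\nu\,\chi\Big(\frac{s-s_k}\nu\Big),\qquad0<\nu\ll1.
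\end{equation}
This channel has a chamber of volume proportional to $m_k$ at $s_k$. The neck $k$ joins $s_k$ to $s_{k+1}$.

We shall see that the limit as $\nu\to0$ is the following ordinary differential equation for $(p_k,n_k)_{1\le k\le K}$, which we call a \emph{chain}:
\begin{equation}\label{chain}
m_k\dot p_k=J_{k-1}-J_k,\qquad m_k\dot n_k=A_k-A_{k-1}.
\end{equation}
The values with indices $0$ and $K+1$ are the boundary data. The fields $E_0,\dots,E_K$ are determined by
\begin{equation}\label{chainE}
E_k-E_{k-1}=m_k(p_k-n_k),\qquad\sum_{k=0}^K\ell_kE_k=\phi_0.
\end{equation}
With $v_k=\ell_kE_k$, the fluxes are
\begin{equation}\label{ghk}
J_k=\mu_1E_k\,\frac{p_k-e^{-\alpha_1v_k}p_{k+1}}{1-e^{-\alpha_1v_k}},\qquad
A_k=\mu_2E_k\,\frac{n_{k+1}-e^{-\alpha_2v_k}n_k}{1-e^{-\alpha_2v_k}}.
\end{equation}
They extend smoothly to $E_k=0$. These are Goldman's constant field fluxes \cite{Gol}, and \eqref{chain} is the Scharfetter-Gummel scheme \cite{SG} with arbitrary weights.

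\begin{prop}\label{necks}
The problems \eqref{sys}--\eqref{volt} with the weights $w_\nu$ simulate the chain. One can take $T=1$ and $\Psi(x,y)=x+y$, where $x\in\bbR^{2K}$ is regarded as a step function and $y$ ranges over the orthogonal complement of these step functions.
\end{prop}

\begin{proof}
Divide $(0,\ell)$ into $K$ intervals, the $k$th of which has $s_k$ in its interior. Identify $\bbR^{2K}$ with the pairs that are constant on each interval, and let $P_\nu$ be the orthogonal projection onto them. From \eqref{wnu} and the embedding $H^1\subset C^{1/2}$,
\begin{equation}\label{step}
|Z-P_\nu Z|+\max_k|(P_\nu Z)_k-Z(s_k)|\le C\sqrt\nu\,\|Z\|.
\end{equation}

By Lemma~\ref{upgrade} it suffices to prove \eqref{c0}. Take any sequence $\nu\to0$ and solutions $U_\nu$ with $|U_\nu(0)|\le R$. Put $x_\nu=P_\nu U_\nu$ and $y_\nu=U_\nu-x_\nu$. For fixed $\psi\in V$, the functions $(U_\nu(t),\psi)$ are equicontinuous by \eqref{apriori}. By \eqref{step} they differ by $O(\sqrt\nu)$ from $\sum_{i,k}D_i^{-1}m_k(x_\nu)_{k,i}\psi_i(s_k)$. Along a subsequence, therefore, $x_\nu\to x$ uniformly on $[0,\tau]$, and $U_\nu\to U$ weakly in $L^2(0,\tau;H^1)$. Again by \eqref{step}, $U(t,s_k)=x_k(t)$ for almost every $t$.

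The constant part of $w_\nu$ carries a charge $O(\sqrt\nu)$. Hence $E[U_\nu]$ converges boundedly, for $s\ne s_k$, to the step function given by \eqref{chainE}. We can thus pass to the limit in \eqref{weak}, and we obtain
\[\frac d{dt}\sum_km_kp_k\psi_1(s_k)=\int J\psi_1'\,ds,\qquad\frac d{dt}\sum_km_kn_k\psi_2(s_k)=-\int A\psi_2'\,ds,\]
with $J,A$ as in \eqref{sys}. Test functions supported in one neck show that $J$ and $A$ are independent of $s$ there. Integrating the two linear equations for $p$ and $n$ across the neck gives \eqref{ghk}. General test functions then give \eqref{chain}. So $x(t)$ is the solution of the chain with initial value $\lim x_\nu(0)$.

It remains to show that $y_\nu\to0$ for positive times. By \eqref{step}, $\int_0^\tau|y_\nu|^2dt\le C\nu$ and
\[|U_\nu-\bar U|^2=|x_\nu-P_\nu\bar U|^2+|y_\nu|^2+O(\sqrt\nu).\]
The first term on the right converges uniformly to a continuous function. By the last inequality in \eqref{apriori}, there is a modulus of continuity $\omega$ such that
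\[|y_\nu(t)|^2\le|y_\nu(t')|^2+\omega(t-t')+o(1)\qquad(t'\le t).\]
Average over $t'\in(t-\varrho,t)$, let $\nu\to0$, and then let $\varrho\to0$. This gives $y_\nu\to0$ uniformly on compact subsets of $(0,\tau]$. Since the sequence was arbitrary, \eqref{c0} follows.
\end{proof}

\subsection{The three-dimensional channel}

Let $P$ denote the average over cross-sections of $\Omega_\epsilon$. It is the orthogonal projection of $H_\epsilon$ onto the functions of $X$ alone, which we identify with $H_0$. The next result strengthens the comparison of solutions in \cite[Section 3.3]{LW} to a comparison in $C^1$.

\begin{prop}\label{thin}
For a fixed profile and fixed boundary data, $S_\epsilon(t)-S_0(t)P\to0$ as $\epsilon\to0$, in the $C^1$ sense of Lemma~\ref{upgrade}.
\end{prop}

\begin{proof}
We verify \eqref{c0}. The Poincar\'e inequality on discs and differentiation of the average give
\begin{equation}\label{avg}
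\|Z-PZ\|_{L^2}+\|(PZ)_X-P(Z_X)\|_{L^2}\le C\epsilon\|\nabla Z\|_{L^2}.
\end{equation}
Let $U$ be a solution in $\Omega_\epsilon$ as in Lemma~\ref{local}, with potential $\Phi$. Let $\Phi_0$ be the one-dimensional potential of $PU$. For a scalar $\psi$ that vanishes at the ends,
\[\int\nabla(\Phi-\Phi_0)\cdot\nabla\psi=\int(p-n)(\psi-P\psi)+\int\partial_X\Phi_0\,\big((P\psi)_X-P(\psi_X)\big).\]
Hence $\|\nabla(\Phi-\Phi_0)\|_{L^2}\le C\epsilon$. Interpolation with \eqref{field} gives $\|\nabla(\Phi-\Phi_0)\|_{L^3}\le C\sqrt\epsilon$.

Now test \eqref{weak} with functions of $X$ alone. By the last bound, \eqref{tri} and \eqref{avg}, the average $PU$ solves the limiting problem with a forcing whose dual norm is at most $C\sqrt\epsilon\,\|U\|$. Estimate \eqref{linest} yields
\[\sup_{[0,\tau]}|PU(t)-S_0(t)PU_0|\le C\sqrt\epsilon.\]

Finally, test \eqref{weak} with $y=U-PU\in V$. Since $Py=0$, \eqref{avg} gives $|\int\nabla PU\cdot\nabla y|\le C\epsilon\|U\|\,\|y\|$. The right-hand side of \eqref{weak} is at most $C\|E[U]\|_{L^6}\|U\|_{L^3}\|y\|\le C\|U\|^{1/2}\|y\|$. Therefore
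\[\frac d{dt}|y|^2+\frac c{\epsilon^2}|y|^2\le C\big(\|U\|+\epsilon^2\|U\|^2\big).\]
By \eqref{apriori} and the Cauchy-Schwarz inequality, $|y(t)|^2\le C(e^{-ct/\epsilon^2}+\epsilon)$.
\end{proof}

\section{Dynamics of chains}

Let $\sigma(v)$ be the positive root of
\begin{equation}\label{sigma}
\sigma^2+e^v\sigma=1.
\end{equation}
This function is smooth, has negative derivative, and tends to $1$ at $-\infty$ and to $0$ at $+\infty$. By a \emph{cascade} we mean a system on $\bbR^N$ of the form
\begin{equation}\label{casc}
\dot\gamma_j=\gamma_{j-1}-\gamma_j+b_j\iota\quad(1\le j\le N),\qquad\iota=\iota_*-\sum_{j=1}^N\rho_j\sigma(\theta_j\gamma_j+\zeta_j).
\end{equation}
Here $\gamma_0=0$, the numbers $\rho_j,\theta_j$ are positive, and $b_j,\zeta_j,\iota_*$ are arbitrary real numbers. We first show that every cascade arises as the slow dynamics of chains, and then that cascades produce all dynamics.

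\subsection{Fast dynamics and the design of the channel}\label{fast}

In the chain constructed below, almost all of the current is carried by cations. A long first neck keeps the current nearly constant, and $\iota$ measures its small deviation. A weak stream of anions passes through $N$ modules of four chambers each. The third chamber of a module is very large and stores the anions, and $\gamma_j$ measures its content. The two necks to the left of this chamber release anions at a rate that is highly sensitive to the current. The two necks to its right turn the content into a voltage drop proportional to $\sigma(\theta_j\gamma_j+\zeta_j)$. Since the total voltage is fixed, these drops act back on the current.

\begin{prop}\label{design}
Every cascade is simulated by chains with $\phi_0>0$ and $1=p_0=n_0>p_{K+1}=n_{K+1}>0$, restricted to the cube $(0,1)^{2K}$.
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} Choose positive numbers $\beta_0,\dots,\beta_N$ with
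\begin{equation}\label{beta}
\beta_{j-1}-\beta_j=2b_j.
\end{equation}
Let $L$ be a large parameter, and set
\[\Lambda=1+\max\{\beta_0,\dots,\beta_N,\theta_1,\dots,\theta_N\},\qquad\bar A=e^{-(\Lambda+1)L},\qquad\bar T=e^{L^2}.\]
Take $K=4N+2$. We write $k=(j,i)$ for $k=4(N-j)+i$, $1\le i\le4$, and say that chamber $k$ and neck $k$ have \emph{type} $i$. The modules $j$ are thus numbered from right to left. Module $0$ has only two chambers, and $(0,3)=K+1$ is the right bath.

Define scales by $\bar E_0=1$ and $\bar E_k=e^{\omega_kL}\bar E_{k-1}$. The exponents $\omega_k$, the parameters $\ell_k,m_k$ of the chain, and further scales $\bar n_k$ are given for $k=(j,i)$ by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\mbox{type }i&1&2&3&4\\\hline
\omega_k&1&\beta_j+1&\Lambda&\theta_j\\
\ell_k\bar E_k&L^2&\beta_jL/\alpha_2&(\theta_jL-\zeta_j)/\alpha_2&\rho_jL^3\\
m_k&\bar E_k^2&\bar E_k^2&\bar T\bar A\bar E_k&\bar E_k^2\\
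\bar n_k&\bar A/\bar E_{k-1}&\bar A/\bar E_{k-1}&1/\bar E_k&1/\bar E_k
\end{array}
\]
Only the first and last rows are used for $k=K+1$. The remaining data are
\[\ell_0=L^5,\qquad\phi_0=L^5+\iota_*L^3,\qquad p_0=n_0=1,\qquad p_{K+1}=n_{K+1}=\bar n_{K+1}.\]
The table gives
\begin{equation}\label{ratios}
\frac{\bar n_{j,2}}{\bar n_{j,3}}=e^{\beta_jL},\qquad\frac{\bar n_{j,3}}{\bar n_{j,4}}=e^{\theta_jL},\qquad\bar E_k\bar n_k\le e^{-L}\ \mbox{ for types 1 and 2}.
\end{equation}

\emph{Step 2: the coordinates.} By \eqref{chainE} we may use $(E_k,n_k)_{1\le k\le K}$ as coordinates. Then $E_0$ is determined by the voltage condition, and $p_k=n_k+(E_k-E_{k-1})/m_k$. Differentiating \eqref{chainE}, we find
\begin{equation}\label{Edot}
\dot E_k=I-J_k-A_k,\qquad I=\frac{\sum_{k=0}^K\ell_k(J_k+A_k)}{\sum_{k=0}^K\ell_k}.
\end{equation}
Write $E_k=\bar E_k\hat E_k$ and $n_k=\bar n_k\hat n_k$. Introduce variables $u_k,y_k$ by
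\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\mbox{type }i&1&2&3&4\\\hline
\hat E_k&1+L^{-2}u_k&1+L^{-2}u_k&1+L^{-1}u_k&u_k\\
\hat n_k&y_k&1+L^{-1}y_k&\mbox{see \eqref{gamma}}&y_k
\end{array}
\]
For $1\le j\le N$ we replace $\hat n_{j,3}$ by the variable $\gamma_j$ defined by
\begin{equation}\label{gamma}
\sum_{k=(j,2)}^{(j-1,1)}m_kn_k=\bar T\bar A\,(1+L^{-1}\gamma_j).
\end{equation}
The sum runs over four consecutive chambers. Then $(\gamma,u,y)$ is an affine coordinate system.

We work on compact subsets of the region where $u_{j,4}$, $y_{j,1}$ and $y_{j,4}$ are positive. The sign $\simeq$ means that the difference of the two sides is $O(e^{-cL})$ in $C^1$ on each such set, for some $c>0$. Such errors remain negligible after multiplication by powers of $L$. Since $\bar T$ dominates every $e^{CL}$, \eqref{gamma} gives
\[\hat n_{j,3}\simeq1+L^{-1}\gamma_j.\]
With $\gamma_0=0$ this holds for the right bath as well.

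\emph{Step 3: the fluxes.} We have
\[\bar E_kp_k=\bar E_k\bar n_k\hat n_k+\frac{\bar E_k^2}{m_k}\big(\hat E_k-e^{-\omega_kL}\hat E_{k-1}\big).\]
Every $v_k$ is at least $cL$. So \eqref{ghk} and \eqref{ratios} give
\begin{equation}\label{Jas}
J_k\simeq\mu_1\hat E_k\,\bar E_kp_k,\qquad\bar E_kp_k\simeq
\begin{cases}1,&k=0,\\ \hat E_k,&\mbox{types 1, 2},\\ \hat n_k,&\mbox{type 3},\\ \hat n_k+\hat E_k,&\mbox{type 4}.\end{cases}
\end{equation}
In particular, $p_k$ and $n_k$ lie in $(0,1)$ for $1\le k\le K$ and large $L$.

In neck $0$ and in the necks of types 1 and 4 we have $v_k\ge cL^2$. There the term $e^{-\alpha_2v_k}n_k$ in \eqref{ghk} is negligible in comparison with $\bar n_{k+1}$. In the necks of types 2 and 3 it has the same order as $\bar n_{k+1}$, by \eqref{ratios}. Thus
\begin{align}\label{Aas}\begin{split}
\bar A^{-1}A_k&\simeq\mu_2\hat E_k\hat n_{k+1}\hspace{5.05cm}(k=0\mbox{ and types 1, 4}),\\
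e^{\Lambda L}A_k&\simeq\mu_2\hat E_k\big(\hat n_{k+1}-\hat n_k\exp(-\beta_ju_k/L)\big)\hspace{1.4cm}(\mbox{type 2}),\\
e^{\theta_jL}A_k&\simeq\mu_2\hat E_k\big(\hat n_{k+1}-\hat n_k\exp(\zeta_j\hat E_k-\theta_ju_k)\big)\hspace{0.8cm}(\mbox{type 3}).
\end{split}\end{align}
All $A_k$ are exponentially small, and so are the ratios $\ell_k/\ell_0$ for $k\ge1$. Hence $I\simeq\mu_1\hat E_0$. The voltage condition gives, in $C^1$,
\begin{equation}\label{iota}
\hat E_0=1+L^{-2}\iota+O(L^{-3}),\qquad\mbox{where }\ \iota:=\iota_*-\sum_{j=1}^N\rho_ju_{j,4}.
\end{equation}

\emph{Step 4: the limiting equations.} Let a prime denote the derivative in the time $\mu_2t/\bar T$. By \eqref{chain}, the $t$-derivative of the sum in \eqref{gamma} is $A_{j-1,1}-A_{j,1}$. So
\begin{equation}\label{slow}
\gamma_j'\simeq L\big(\hat E_{j-1,1}\hat n_{j-1,2}-\hat E_{j,1}\hat n_{j,2}\big)=y_{j-1,2}-y_{j,2}+o(1).
\end{equation}
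Here and below, $o(1)$ is meant in $C^1_{\rm loc}$. In the following equations $\varepsilon$ stands for positive constants, different in each equation, all of which are $O(e^{CL}/\bar T)$.

Insert \eqref{Jas} and \eqref{iota} in \eqref{Edot}, and multiply by $L^2/\mu_1$, $L^2/\mu_1$, $L/\mu_1$ or $1/\mu_1$ according to the type. This gives
\begin{align}\label{fastu}\begin{split}
\varepsilon u_{j,i}'&=\iota-2u_{j,i}+o(1)\qquad(i=1,2),\\
\varepsilon u_{j,3}'&=-\gamma_j-u_{j,3}+o(1),\\
\varepsilon u_{j,4}'&=1-y_{j,4}u_{j,4}-u_{j,4}^2+o(1).
\end{split}\end{align}
Next insert \eqref{Aas} in the equations for $n_k$ of types 1, 2 and 4, and multiply by $1/(\mu_2\bar A)$, $Le^{\Lambda L}/\mu_2$ and $e^{\theta_jL}/\mu_2$, respectively. In the last two cases the flux of order $\bar A$ drops out, because $\bar Ae^{\theta_jL}\le\bar Ae^{\Lambda L}=e^{-L}$. With the convention $u_{N+1,4}=1$, we get
\begin{align}\label{fasty}\begin{split}
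\varepsilon y_{j,1}'&=1-u_{j+1,4}\,y_{j,1}+o(1),\\
\varepsilon y_{j,2}'&=\gamma_j+\beta_ju_{j,2}-y_{j,2}+o(1),\\
\varepsilon y_{j,4}'&=\exp(\zeta_j-\theta_ju_{j,3})-y_{j,4}+o(1).
\end{split}\end{align}

Order the fast variables in the groups
\[u_{\cdot,3},\quad y_{\cdot,4},\quad u_{\cdot,4},\quad u_{\cdot,1},\quad u_{\cdot,2},\quad y_{\cdot,1},\quad y_{\cdot,2}.\]
Since $\iota$ depends only on the $u_{j,4}$, the Jacobian of the limiting right-hand sides of \eqref{fastu} and \eqref{fasty} with respect to these variables is lower triangular. Its diagonal is negative. These right-hand sides vanish on the graph
\begin{gather*}
u_{j,3}=-\gamma_j,\qquad y_{j,4}=e^{\theta_j\gamma_j+\zeta_j},\qquad u_{j,4}=\sigma(\theta_j\gamma_j+\zeta_j),\\
u_{j,1}=u_{j,2}=\iota/2,\qquad y_{j,1}=1/u_{j+1,4},\qquad y_{j,2}=\gamma_j+\beta_j\iota/2.
\end{gather*}
On this graph $\iota$ is the function in \eqref{casc}. By \eqref{beta}, the limit of \eqref{slow} there is $\gamma_j'=\gamma_{j-1}-\gamma_j+b_j\iota$. Lemma~\ref{tikh} completes the proof.
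\end{proof}

\subsection{Slow dynamics and scalar equations of high order}

For a smooth function $F$ of $z=(z_0,\dots,z_{q-1})\in\bbR^q$, let
\[g_F(z)=(z_1,\dots,z_{q-1},F(z)).\]
This is the vector field of a general scalar equation of order $q$.

\begin{prop}\label{scalar}
Cascades simulate $g_F$ for every smooth $F$.
\end{prop}

\begin{proof}
We first show that the functions
\begin{equation}\label{net}
F(z)=F_*-\sum_{m=1}^{m_*}\rho_m\sigma(a_m\cdot z+\zeta_m),\qquad\rho_m>0,\quad a_m\in\bbR^q,
\end{equation}
are dense in $C^1_{\rm loc}$. Their closure is a convex cone that contains the constants. Let $\xi$ be a $C^1$ function on $\bbR$ whose derivative is nonnegative and has compact support. Since $-\sigma'$ is a probability density,
\[\xi(+\infty)-\int\xi'(r)\,\sigma(\theta(v-r))\,dr\to\xi(v)\quad\mbox{in }C^1_{\rm loc}\mbox{ as }\theta\to\infty.\]
Riemann sums show that $\xi(a\cdot z)$ belongs to the cone for every $a$. On a bounded interval, every $C^1$ function of $v$ has the form $\xi_1(v)+\xi_2(-v)$ with $\xi_1,\xi_2$ of this kind. So the cone contains all functions $\pm(a\cdot z)^k$. It therefore contains all polynomials, which proves the density.

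We may now assume that $F$ has the form \eqref{net}. Put $N=(m_*+1)q$, and consider the differential equations of \eqref{casc} with
\begin{equation}\label{feed}
\iota=\gamma_q+L^{-q}\hat F,\qquad\hat F=F_*-\sum_{m=1}^{m_*}\rho_m\sigma(\gamma_{(m+1)q}+\zeta_m).
\end{equation}
For fixed $L$ and $b_j$ this is a $C^1_{\rm loc}$ limit of cascades. Indeed, the unused weights can be sent to zero, and $(\sigma(0)-\sigma(\theta\gamma_q))/(\theta|\sigma'(0)|)\to\gamma_q$ as $\theta\to0$. It suffices to choose the $b_j$ so that these systems simulate $g_F$ as $L\to\infty$.

In the rest of this proof $s$ is an indeterminate. Given the $b_j$, define polynomials $Q_j$ of degree less than $q$, and numbers $\kappa_j$, by $Q_0=0$ and
\begin{equation}\label{Q}
(1+s)Q_j=Q_{j-1}+b_j(1+s)^q-\kappa_js^q.
\end{equation}
They are uniquely determined, because $1+s$ is invertible modulo $s^q$. Moreover,
\[Q_{j+q}\equiv(1+s)^{-q}Q_j+\sum_{i=1}^qb_{j+i}(1+s)^{i-1}\pmod{s^q}.\]
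So we can prescribe $Q_q,Q_{2q},\dots,Q_N$ freely, and the $b_j$ and $\kappa_j$ depend linearly on these polynomials. We take
\[Q_q=(1+s)^q-s^q,\qquad Q_{(m+1)q}=\sum_{i=0}^{q-1}a_{m,i}L^is^i.\]
Then $\kappa_j=O(L^{q-1})$. For $j\le q$ we have $\kappa_j=0$ and $Q_j=\sum_{i\le j}b_i(1+s)^{q-1-j+i}$. Since $b_1=Q_q(-1)\ne0$, the polynomials $Q_1,\dots,Q_q$ are linearly independent.

Let $\langle Q\rangle$ be the number obtained from a polynomial $Q$ of degree at most $q$ by replacing $s^i$ with $L^{-i}z_i$, where $z_q:=\hat F$. The relations
\[\gamma_j=\langle Q_j\rangle+y_j,\qquad y_j=0\ \mbox{ for }j\le q,\]
define linear coordinates $(z_0,\dots,z_{q-1},y_{q+1},\dots,y_N)$. In them, $\gamma_{(m+1)q}=a_m\cdot z+y_{(m+1)q}$, and \eqref{feed} says that $\iota=\langle(1+s)^q\rangle$. We claim that, in the time $t/L$, the system is
\[z_i'=z_{i+1}\quad(0\le i<q),\qquad L^{-1}y_j'=y_{j-1}-y_j+\kappa_jL^{-q}\hat F\quad(j>q).\]
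Indeed, these equations imply $\frac d{dt}\langle Q_j\rangle=\langle sQ_j\rangle$, and then \eqref{Q} gives $\dot\gamma_j+\gamma_j=\gamma_{j-1}+b_j\iota$.

As a function of $(z,y)$, $\hat F$ is independent of $L$, and it equals $F(z)$ when $y=0$. Also $\kappa_jL^{-q}\to0$. So Lemma~\ref{tikh} applies with $y^*=0$.
\end{proof}

\begin{prop}\label{embed}
Let $\cM$ be a closed connected manifold of dimension $d\ge1$, and let $q=2d+1$. For every $f$ in a $C^1$ dense set of smooth vector fields on $\cM$, there are a smooth embedding $\Xi:\cM\to\bbR^q$ and a function $F\in C_c^\infty(\bbR^q)$ such that $D\Xi\,f=g_F\circ\Xi$ and $\Xi(\cM)$ is normally attracting for $g_F$.
\end{prop}

\begin{proof}
We take smooth fields $f$ that have finitely many zeros, with simple eigenvalues at each of them. These fields are dense. Regard $f$ as a derivation, and put $\Xi=(\xi,f\xi,\dots,f^{q-1}\xi)$ for a function $\xi$. That $\Xi$ is an embedding for typical $\xi$ is a theorem of Takens \cite{Tak}. We recall the argument.

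Embed $\cM$ in a Euclidean space. Let $\xi$ range over the polynomials of a fixed degree, large enough that $q$-jets can be prescribed at any two points. If $f(x)\ne0$, then $f=\partial_1$ in suitable coordinates near $x$. For $x'\ne x$ and $0\ne v\in T_x\cM$, the linear maps
\[\xi\mapsto\Xi(x)-\Xi(x'),\qquad\xi\mapsto D\Xi(x)v=(\partial_v\partial_1^i\xi(x))_{i<q}\]
are therefore onto $\bbR^q$. The pairs $(x,x')$ and $(x,v)$ have only $2d<q$ parameters. By Sard's theorem, for almost every $\xi$ neither expression vanishes for any such pair. Almost every $\xi$ also separates the zeros of $f$, and at each zero its differential annihilates no complex eigenvector of $Df$. Then $D\Xi=(d\xi\,(Df)^i)_{i<q}$ is injective there, by the Vandermonde determinant. So $\Xi$ is an embedding.

Identify $\cM$ with $\Xi(\cM)$, and extend $f^q\xi$ to a function $F_0\in C_c^\infty(\bbR^q)$. Then $g_{F_0}=f$ on $\cM$. We now change the normal derivative of $F_0$. Let $\mathcal N_t(x)$ be the normal maps of $g_{F_0}$, and let $e(x)\in N_x$ be the class of the last coordinate vector. Put
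\[v_t=\mathcal N_t(x)^{-1}e(\varphi_tx),\qquad W(x)=\int_0^\infty e^{-2\kappa t}\,v_t\otimes v_t\,dt:\ N_x^*\to N_x.\]
For large $\kappa$ the integral converges uniformly, so $W$ is continuous.

We claim that $W(x)$ is positive definite. Suppose that a covector $\vartheta\in N_x^*$ annihilates all $v_t$. Then the solution of the adjoint variational equation with initial value $\vartheta$ has $\vartheta_{q-1}\equiv0$. This equation includes the relations $\dot\vartheta_i=-\vartheta_{i-1}-\vartheta_{q-1}\,\partial F_0/\partial z_i$ for $1\le i<q$. So all components vanish in turn, which proves the claim.

Let $k(x)=-\frac12W(x)^{-1}e(x)\in N_x^*$, and add the term $e\,\langle k,\zeta\rangle$ to the variational equation for a normal vector $\zeta$. Along an orbit, identify the normal spaces by means of $\mathcal N_t(x)$. Then
\[\dot W=2\kappa W-v_t\otimes v_t,\qquad\dot\zeta=-\tfrac12\langle W^{-1}v_t,\zeta\rangle v_t.\]
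These equations give $\frac d{dt}\langle W^{-1}\zeta,\zeta\rangle=-2\kappa\langle W^{-1}\zeta,\zeta\rangle$. Hence the modified normal maps are $O(e^{-\kappa t})$. If $\kappa$ was chosen larger than all tangential rates, \eqref{na} holds for some $t_0$.

Condition \eqref{na} persists when $k$ is replaced by a uniformly close smooth section $\tilde k$. Using a tubular neighborhood, choose $F_1\in C_c^\infty(\bbR^q)$ with $F_1=0$ and $dF_1=\tilde k$ on $\cM$. Then $F=F_0+F_1$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Change $f$ by less than $\eta/2$ so that Proposition~\ref{embed} applies. We then regard $\cM$ as a normally attracting manifold of a field $g_F$, which has bounded derivative. Let $\cK$ and $\delta$ be as in Lemma~\ref{persist}, for the accuracy $\eta/2$.

By Propositions~\ref{scalar} and \ref{design} and transitivity, there is a chain that satisfies \eqref{sim} for $g_F$ on $\cK$, with $[t_1,t_2]=[1,2]$ and error $\delta/2$. Its baths are neutral, $\phi_0>0$, and the range of its chart lies in the cube $(0,1)^{2K}$. Fix this chain. The proof of transitivity provides a compact set, a time interval and a threshold $\delta'$ with which the chain must in turn be approximated.

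By Proposition~\ref{necks}, we can fix $\nu$ so that the one-dimensional problem with weight $w_\nu$ does this with error $\delta'/2$. By Lemma~\ref{upgrade}, the solutions involved stay bounded from time zero to the end of the time interval. Proposition~\ref{thin} then gives $\epsilon_0>0$ such that the error is at most $\delta'$ for all $0\le\epsilon<\epsilon_0$. Here the chart is again $x+y$, with $y$ in the orthogonal complement of the step functions in $H_\epsilon$. Finally, we normalize the length of the channel by \eqref{scale} and recover $c_1,c_2$ from $p,n$ with the given $\lambda$. This determines $h$, the boundary data and $T$, independently of $\epsilon$.

Thus every $S_\epsilon$ with $0\le\epsilon<\epsilon_0$ satisfies the hypothesis of Lemma~\ref{persist}. The lemma gives $\cE_\epsilon$, $f_\epsilon$, assertion (i), and exponential attraction.

The composite chart sends $\cM\times\{0\}$ to step functions whose values lie between zero and those of the left bath. These functions belong to $\Sigma_\epsilon$, so $\cE_\epsilon(\cM)\subset\Sigma_\epsilon$. By \eqref{apriori}, every complete orbit on $\cE_\epsilon(\cM)$ visits a fixed bounded subset of $H^1$ at arbitrarily large negative times. Since $\cA_\epsilon$ attracts such sets, $\cE_\epsilon(\cM)\subset\cA_\epsilon$. This proves (ii). \qed

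\section{Global stability at a prescribed current}

\begin{proof}[Proof of Theorem~\ref{current}]
Let $\phi(t)=\int_0^\ell E\,ds$, so that $E=\phi/\ell+E^1[U]$. Condition \eqref{cur} is equivalent to
\begin{equation}\label{phidot}
\dot\phi=\ell I+D_1\big[p\big]_0^\ell-D_2\big[n\big]_0^\ell-\int_0^\ell(\mu_1p+\mu_2n)E\,ds.
\end{equation}
The concentrations satisfy
\begin{align*}
wp_t&=D_1p_{ss}-\mu_1Ep_s+\mu_1wp\,(n-p),\\
wn_t&=D_2n_{ss}+\mu_2En_s+\mu_2wn\,(p-n).
\end{align*}
This is a semilinear parabolic problem for $(p,n,\phi)\in H^1\times H^1\times\bbR$. It has a unique local solution, which is smooth for $t>0$ \cite[Chapter 3]{Hen}. By the maximum principle, $(p,n)$ stays in any square $[m_-,m_+]^2$, $m_->0$, that contains the initial and boundary values. Hence $E^1[U]$ is bounded. In \eqref{phidot} the coefficient of $\phi$ is at most $-(\mu_1+\mu_2)m_-$, and the other terms are bounded. So $E$ is bounded uniformly in time, and the solution is global.

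We compare two solutions through the difference of the charges they have transported. For $t\ge1$, put
\[z_1(t,s)=\int_0^sw(p-\tilde p)\,ds'-\int_1^t(J-\tilde J)(t',0)\,dt',\qquad z_2=z_1-(E-\tilde E).\]
Then $\partial_sz_1=w(p-\tilde p)$, $\partial_sz_2=w(n-\tilde n)$ and $\partial_tz_1=\tilde J-J$. Since the two solutions have the same current, \eqref{cur} gives $\partial_tz_2=A-\tilde A$. Therefore
\begin{align}\label{coop}\begin{split}
\partial_tz_1&=D_1\partial_s(w^{-1}\partial_sz_1)-\mu_1w^{-1}E\,\partial_sz_1+\mu_1\tilde p\,(z_2-z_1),\\
\partial_tz_2&=D_2\partial_s(w^{-1}\partial_sz_2)+\mu_2w^{-1}E\,\partial_sz_2+\mu_2\tilde n\,(z_1-z_2),
\end{split}\end{align}
with $\partial_sz_i=0$ at $s=0,\ell$. This linear system is cooperative, and equal constants solve it. So $\max_{i,s}z_i$ is nonincreasing and $\min_{i,s}z_i$ is nondecreasing. Let $\Theta(t)$ be their difference.

Fix $t$. Both $z-\min z(t)$ and $\max z(t)-z$ are nonnegative solutions of \eqref{coop} from time $t$ on. One of them, say $\hat z$, has $\int\hat z_1(t)\,ds\ge\ell\Theta(t)/2$. All coefficients in \eqref{coop} are bounded. After even reflection at the ends, the Gaussian lower bound for fundamental solutions \cite{Aro} gives $\hat z_1\ge c\Theta(t)$ on $[t+\frac12,t+1]\times[0,\ell]$. Since $\tilde n$ is bounded above and away from zero, comparison with a spatially constant subsolution gives $\hat z_2(t+1)\ge c'\Theta(t)$. Hence
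\begin{equation}\label{osc}
\Theta(t+1)\le(1-c'')\Theta(t),
\end{equation}
where $c''>0$ depends on the solutions only through the bounds for the concentrations and the fields.

We have $|E-\tilde E|=|z_1-z_2|\le\Theta$. The parabolic gradient estimate for \eqref{coop}, applied after subtracting a constant, gives $\|\partial_sz_i(t+1)\|_{L^\infty}\le C\Theta(t)$. This proves the exponential estimate.

If $I$ is constant, apply this estimate to a solution and its translates by times in $[0,1]$. It shows that the solution converges in $L^\infty$ at an exponential rate. By parabolic regularity the orbit is relatively compact in $H^1\times H^1\times\bbR$, so the limit is a steady-state. Every other solution converges to the same limit.
\end{proof}

\begin{rem}\label{record}
Return to a fixed voltage. On $\cA_0$ the field is bounded. The concentrations are bounded away from zero there, by the strong maximum principle and compactness. If two complete orbits in $\cA_0$ have the same current for all $t\le0$, then $\Theta$ is bounded and satisfies \eqref{osc} for all $t\le-1$. So $\Theta\equiv0$, and the orbits coincide. The past of the current thus determines the state of the channel. In particular, at $\epsilon=0$, the current along a periodic orbit of Corollary~\ref{cor} has the same minimal period as the orbit, and the current along a nonperiodic orbit in $\cA_0$ is not periodic.
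\end{rem}

\end{document}
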